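\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\To}{{\mathbb T}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\rate}{rate}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\mathrm{e}}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}

\title{The greedy server on a high-dimensional sphere is stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
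\maketitle

\begin{abstract}
Customers arrive at rate $\lambda$ at uniformly random points of the unit sphere $\Sp^d$, with service times of mean $1/\mu$. A single server travels at speed $v$, always to the nearest waiting customer. On the circle this system is known to be stable for all $\lambda<\mu$ and $v>0$, but for $d \geq 2$ stability was known only in light traffic. We prove that for every $\lambda<\mu$, every $v>0$, and every service-time distribution, the system is stable in all sufficiently high dimensions. It is enough that $v(\lambda^{-1}-\mu^{-1}) \geq C d^{-1/2}\log d$, and there is a corresponding criterion for the flat torus. We also find the exponential rate at which the stationary queue length grows with $d$, and show that no rule for selecting the next customer achieves a smaller rate. The proofs combine the insertion of single customers with an iterated use of the isoperimetric inequality.
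\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

The greedy server goes back to Coffman and Gilbert~\cite{cg}. Let $M$ be the unit sphere $\Sp^d \subset \R^{d+1}$ or the flat torus $\To^d := \R^d/\Z^d$, with geodesic distance, and let $D$ be its diameter. Customers arrive at the times of a Poisson process of rate $\lambda \in (0,\infty)$. Their locations are independent and uniform on $M$, and they bring i.i.d.\ service times of mean $1/\mu \in (0,\infty)$. Whenever the server is free and some customer is waiting, the server selects the nearest one, travels there at speed $v \in (0,\infty)$, ignoring arrivals on the way, and performs the service. The customer then leaves. If there are no customers, the server stands still.

The system starts empty, and $N(t)$ denotes the number of customers present at time $t$. We call the system \emph{stable} if the first time at which a departure leaves it empty has finite mean. In that case $N(t)$ has a limit in distribution, the \emph{stationary queue length}.

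The relevant parameter is the distance that the server can afford to travel per customer,
\[ a := v \Big( \frac{1}{\lambda} - \frac{1}{\mu} \Big) . \]
Two cases are settled by comparison with an $M/G/1$ queue. If $a \leq 0$, the system is not stable. If $a > D$, the \emph{light-traffic} case (see~\cite{ks}), the server can afford any journey, and the system is stable whichever customers it selects. The problem is to decide what happens for $0 < a \leq D$. For the circle, stability throughout this range was conjectured in~\cite{cg} and proved by Rolla and Sidoravicius~\cite{rs}, for exponential, geometric or deterministic service times. They show that in a crowded system the server moves mostly in one direction. That argument has no counterpart for $d \geq 2$, where we know of no proof of stability beyond light traffic.

One expects stability because journeys should be short when customers are many. The difficulty is that the customers need not be where the server is. The server might keep one region sparse, and spend its spare time on long journeys inside it, while a backlog grows elsewhere. For this to persist, the backlog must be shielded: whenever the server comes near, it must be diverted by a closer customer. We use the fact that each diversion consumes the customer who causes it. In high dimensions a small set is approached far more often than customers arrive in it, so a shield cannot be maintained.

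For $d \geq 2$, set $\sigma := (d-1)^{-1/2}$ if $M = \Sp^d$, and $\sigma := 1$ if $M = \To^d$. In both cases $\sigma$ is of order $D/\sqrt{d}$. Our first theorem establishes stability.

\begin{theorem}
\label{thm:stable}
There is an absolute constant $C < \infty$ such that, for every $d \geq 2$ and every service-time distribution of mean $1/\mu$, the greedy server on $M$ is stable provided that
\[ a \geq C \sigma \log d . \]
In particular, for any $\lambda < \mu$ and any $v>0$, the greedy server on $\Sp^d$ is stable for all but finitely many $d$.
\end{theorem}

High dimension does not make the traffic light. Two random points of $\Sp^d$ are about $\pi/2$ apart, and it takes about $(\sin a)^{-d}$ random points to bring the nearest one within distance $a<\pi/2$. The second theorem says that, on the exponential scale, the greedy server settles at exactly this number of customers, and that this is best possible. By a \emph{selection rule} we mean any rule that replaces `the nearest one' by some other choice among the waiting customers, made without knowledge of future arrivals or of service times yet to be performed.

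\begin{theorem}
\label{thm:length}
Let $M = \Sp^d$. Fix $\lambda < \mu$, $v>0$, and the service-time distribution, and set $\gamma := - \log \sin ( \min \{ a, \pi/2 \} )$.
\begin{itemize}
\item[(a)] The stationary queue length $N^{(d)}$ of the greedy server satisfies
\[ \lim_{d \to \infty} d^{-1} \log ( 1 + N^{(d)} ) = \gamma , \text{ in probability.} \]
\item[(b)] If $0 \leq \gamma' < \gamma$, then under any selection rules, which may depend on $d$,
\[ \lim_{d \to \infty} \limsup_{T \to \infty} \frac{1}{T} \int_0^T \Pr ( N(t) \leq \re^{\gamma' d} ) \, \ud t = 0 . \]
\end{itemize}
\end{theorem}

These results do not settle the problem for all $a>0$ in any one dimension. Theorem~\ref{thm:stable} leaves open a fraction $O(d^{-1/2} \log d)$ of the range $0<a \leq D$, and it gives nothing new for $d=2$.

Greedy servers are reviewed in~\cite{rnfk}. In the plane, the model is the nearest-neighbour policy for the dynamic travelling repairman problem of Bertsimas and van Ryzin~\cite{bvr}; it has been studied by simulation there and in~\cite{sk}. Stability is known for finitely many stations~\cite{fl}, for a gated version of the policy on convex sets~\cite{al}, and for a server that looks for the nearest customer from an independent random location each time~\cite{lu,robert}. In infinite volume, the server on $\R$ is transient~\cite{frs}. The server on $\Z$ is transient when $\lambda<\mu$~\cite{km} and, as shown by Cruise and Wade~\cite{cw}, recurrent when $\lambda = \mu$. These one-dimensional results, like~\cite{rs}, rest on a description of the server's path. For $d \geq 2$ the path is hard to describe even in the absence of arrivals~\cite{bfl}, and our proof does not attempt it.

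\section{Inspections and paper outline}
\label{sec:inspect}

Changing the unit of time does not change $a$, so from now on $\lambda = 1 < \mu$. Let $\nu$ be the uniform probability measure on $M$, let $B(x,r)$ be the closed ball with centre $x$ and radius $r$, and put $V(r) := \nu (B(x,r))$. Note that $D \leq 4 \sigma \sqrt{d}$.

A customer is a triple $(x,s,\zeta)$ consisting of a location, an arrival time and a service time. The customers form a Poisson process $\Pi$, and the evolution of the system is a function of $\Pi$. Let $\cF_t$ be generated by the customers who arrive by time $t$, including their service times. We will use the Mecke formula~\cite[Theorem~4.1]{lp}: if $\Pi$ has intensity measure $\Lambda$, then for measurable $g \geq 0$,
\begin{equation}
\label{eq:mecke}
\Exp \sum_{z \in \Pi} g ( z , \Pi \setminus \{z\} ) = \int \Exp g ( z, \Pi ) \, \Lambda (\ud z) .
\end{equation}

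Let the $n$th departure take place at time $T_n$ and location $X_n$, leaving $N_n$ customers behind. Let $R_n$ be the distance from $X_n$ to the customer selected at time $T_n$, with $R_n := \infty$ if $N_n = 0$. We say that $x \in M$ is \emph{inspected} at time $t$ if either $N(t) = 0$, or $t = T_n$ and $\dist (x, X_n) \leq R_n$ for some $n$. Keeping track of inspections is an idea taken from~\cite{frs,rs}. Ties have probability zero, and we ignore them. The greedy rule then has the following two consequences.
\begin{itemize}
\item[(I1)] If $x$ is inspected at time $t$, then any customer who has arrived at $x$ by time $t$ has been selected by time $t$.
\item[(I2)] Let $\tau \in [s,\infty]$ be the first time from $s$ onwards at which $x$ is inspected. If a customer $(x,s,\zeta)$ is added to $\Pi$, then all selections, departures and inspections before time $\tau$ are unchanged, and the new customer is selected at time $\tau$ (or never, if $\tau = \infty$).
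\end{itemize}

Write $|G|$ for the Lebesgue measure of a set $G$ of times. For a random set $G$, and for events $E_1, E_2, \ldots$, define
\[ \dens (G) := \limsup_{T \to \infty} \frac{\Exp | G \cap [0,T] |}{T}, \qquad
\rate (E_n) := \limsup_{T \to \infty} \frac{\Exp \# \{ n : T_n \leq T, \, E_n \text{ occurs} \}}{T} . \]
Throughout, we set
\[ \eta := d^{-4}, \text{ and } \ell := \log (1/\eta) = 4 \log d . \]
Both theorems rest on the next result, which says that long journeys are rare when the system is crowded.

\begin{proposition}
\label{prop:key}
There are absolute constants $C_0 \geq 1$ and $d_0 \geq 32$ with the following property. Suppose that $d \geq d_0$, that $v \geq \sigma$, and that $\eps$ satisfies
\begin{equation}
\label{eq:eps}
C_0 \sigma \ell \leq \eps \leq D, \text{ and } V ( \eps/4 ) \leq 2^{-d} V(\eps) .
\end{equation}
Then, with $K := V(\eps)^{-1} \exp \{ C_0 d \sigma \ell / \eps \}$,
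\[ \rate ( R_n > \eps , \, N_n > K ) \leq 1/d . \]
\end{proposition}

To describe its proof, let $U(s,t)$ be the set of points that are not inspected at any time in $[s,t]$. Define the set of \emph{$(A,L)$-good} times by
\[ \Gamma (A,L) := \{ t \geq A : \nu ( U (t-A, t) ) \leq \re^{-L} \} . \]
First we show that most long journeys are soon followed by good times, with $A$ not much larger than $1/V(\eps)$ and $L$ of order $\log d$. Next we show that most $(A,L)$-good times are also $(A',L')$-good, with $L'>L$ and an explicit $A'>A$. This is the step that excludes shields. We repeat it, in the manner of De Giorgi's iteration for elliptic equations. The gain in $L$ eventually outruns the loss in $\log A$, and once $A \re^{-L}$ is small, at most good times no customer has been waiting for longer than $A$.

Section~\ref{sec:geometry} gives two consequences of the isoperimetric inequality. The first step is in Section~\ref{sec:long}, the second is in Section~\ref{sec:probes}, and the iteration is in Section~\ref{sec:scales}. The theorems are deduced in Section~\ref{sec:proofs}. Appendix~\ref{sec:aux} records the standard facts about $M$ that we use. In Sections~\ref{sec:long}--\ref{sec:scales} we assume that $v \geq \sigma$ and $d \geq 32$, so that $\eta \leq 2^{-20}$.

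\section{Geometric estimates}
\label{sec:geometry}

For $E \subseteq M$ write $E^w := \bigcup_{x \in E} B(x,w)$. Let $\Phi$ be the standard normal distribution function, and $\bar\Phi := 1 - \Phi$. All sets below are measurable. The first lemma says that a set which is not too small meets most balls substantially.

\begin{lemma}
\label{lem:meet}
Let $L>0$ and $\theta := \re^{-L}$, and suppose that $w := 3 \sigma \sqrt{L} < \eps$. If $\nu (U) > \theta$, then
\[ \nu \{ x : \nu ( U \cap B (x,\eps) ) < \theta V (\eps - w)/2 \} \leq \theta . \]
\end{lemma}
\begin{proof}
The function $x \mapsto \nu ( U \cap B(x,\eps-w) ) / V(\eps-w)$ takes values in $[0,1]$ and has mean $\nu(U)$. So the set $E$ on which it is at least $\theta/2$ has $\nu(E) \geq \theta/2 \geq \bar\Phi (\sqrt{2L})$. By Lemma~\ref{lem:facts}(c), $\nu (E^w) \geq \Phi ( \sqrt{2L} ) \geq 1 - \theta$. For $x \in E^w$, the ball $B(x,\eps)$ contains $B(x',\eps-w)$ for some $x' \in E$, and the claim follows.
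\end{proof}

The second lemma says that the set of points almost surrounded by a small set $Z$ is much smaller than $Z$.

\begin{lemma}
\label{lem:surround}
Let $L \geq 4$ and $0 < w \leq r/2$, and suppose that $\nu (Z) \leq \re^{-L}/4$. Then the set
\[ Y := \big\{ y : \nu ( B(y,r) \setminus Z ) < \tfrac{1}{4} \re^{-d w^2/r^2} V(r) \big\} \]
satisfies $\nu (Y) \leq \exp \{ - L - w \sqrt{L} / \sigma \}$.
\end{lemma}
\begin{proof}
Let $r' := (r^2 - w^2)^{1/2}$. By Lemma~\ref{lem:facts}(a), $V(r') \geq \re^{-dw^2/r^2} V(r)$. Let
\[ Z' := \{ y' : \nu ( Z \cap B(y',r') ) \geq V(r')/4 \} . \]
Markov's inequality gives $\nu (Z') \leq 4 \nu (Z) \leq \re^{-L}$. Suppose that $\dist (y,y') \leq w$ and $y' \notin Z'$. At least half of $B(y',r')$ lies in $B(y,r)$, by Lemma~\ref{lem:facts}(b), and at most a quarter of it lies in $Z$. Hence $y \notin Y$. This shows that $Y^w \subseteq Z'$.

Define $h$ by $\bar\Phi (h) = \re^{-L}$. Since $\bar\Phi (u) \geq \re^{-u^2}$ for $u \geq 2$, we have $h \geq \sqrt{L}$. Lemma~\ref{lem:facts}(c) now gives $\nu (Y) \leq \bar\Phi ( h + w/\sigma ) \leq \re^{-hw/\sigma} \bar\Phi (h)$, as required.
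\end{proof}

\section{Long journeys}
\label{sec:long}

In this section let $L \geq 4 \ell$ and $\theta := \re^{-L}$, and suppose that $w := 3 \sigma \sqrt{L} < \eps$. Set
\begin{equation}
\label{eq:H}
H := \frac{4}{\eta \theta V ( \eps - w )}, \text{ and } I_k := [ kH, (k+1) H ) .
\end{equation}
Let $\cC_k$ be the set of customers who arrive during $I_k$ and eventually leave at a departure for which $R_n > \eps$.

\begin{proposition}
\label{prop:first}
For each $k \geq 1$, with probability at least $1-\eta$ both of the following hold.
\begin{itemize}
\item[(a)] Fewer than $\eta H$ members of $\cC_k$ leave after the end of $I_k$.
\item[(b)] If at least $\eta H$ members of $\cC_k$ leave during $I_k$, then $I_{k+1} \subseteq \Gamma (2H, L)$.
\end{itemize}
\end{proposition}

We know nothing about how $\cC_k$ is chosen from among the arrivals, so we treat all subsets at once. Call a finite set $F \subset M$ \emph{irregular} if either its points are pairwise more than $\eps$ apart, or $\nu (F^\eps) < 1 - \theta$. Any subset of an irregular set is irregular.

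\begin{lemma}
\label{lem:irregular}
With probability at least $1-\eta$, the locations of the arrivals during $I_k$ contain no irregular set of size at least $\eta H$.
\end{lemma}
\begin{proof}
Let $m := \lceil \eta H \rceil \geq 4$, and let $x_1, \ldots, x_m$ be independent with law $\nu$. Put $U_i := M \setminus \bigcup_{j < i} B(x_j, \eps)$. Call $i$ \emph{productive} if $\nu ( U_i \cap B(x_i,\eps) ) \geq \theta V(\eps-w)/2$. The sets $U_i \cap B(x_i,\eps)$ are disjoint, so by~\eqref{eq:H} at most $m/2$ indices are productive.

Call $i$ \emph{unlikely} if either $\nu (U_i) > \theta$ and $i$ is not productive, or $\nu (U_i) \leq \theta$ and $x_i \in U_i$. By Lemma~\ref{lem:meet}, given $x_1, \ldots, x_{i-1}$, the index $i$ is unlikely with probability at most $\theta$.

If $\{ x_1, \ldots, x_m \}$ is irregular, then either $x_i \in U_i$ for all $i$, or $\nu (U_i) > \theta$ for all $i$. In both cases every index is productive or unlikely, so at least $m/2$ are unlikely. This has probability at most $2^m \theta^{m/2}$. Since $\theta \leq \eta^4$, the expected number of irregular $m$-sets among the arrivals during $I_k$ is at most
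\[ \frac{H^m}{m!} ( 2 \sqrt{\theta} )^m \leq \Big( \frac{2 \re \sqrt{\theta}}{\eta} \Big)^m \leq ( 2 \re \eta )^m \leq \eta . \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}.]
Suppose that the event in Lemma~\ref{lem:irregular} occurs. Take two members of $\cC_k$ who leave after the end of $I_k$. When the first of them leaves, the other is present, so they are more than $\eps$ apart. This gives~(a).

Each member of $\cC_k$ causes the ball of radius $\eps$ around it to be inspected when it leaves. If at least $\eta H$ of them leave during $I_k$, then a set of measure at least $1-\theta$ is inspected during $I_k$. Since $I_k \subseteq [t-2H,t]$ for $t \in I_{k+1}$, we get~(b).
\end{proof}

\section{Inspection probability}
\label{sec:probes}

In this section we fix $A \geq 1$ and $L \geq 4 \ell$, and `good' means $(A,L)$-good. Define $b$ and $r$ by
\begin{equation}
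\label{eq:r}
b := \frac{A}{\eta}, \text{ and } V(r) = \frac{1}{16 b} = \frac{\eta}{16 A} .
\end{equation}
Note that $b \geq d^4 \geq 2 + D/v$. There are two results. The first improves good times.

\begin{proposition}
\label{prop:improve}
Suppose that $L + 8 \ell \leq L' \leq 1/\eta$, and that $w$ and $A'$ satisfy
\[ \frac{3 \sigma ( L' - L )}{\sqrt{L}} \leq w \leq \frac{r}{2}, \text{ and } A' \geq \eta^{-7} \re^{2 d w^2 / r^2} A . \]
Then $\dens ( \Gamma (A,L) \setminus \Gamma (A',L') ) \leq 9 \eta$.
\end{proposition}

The second will end the iteration. Call a time $t \geq 0$ \emph{$A$-clear} if every customer who arrived by time $t-A$ has been selected by time $t$.

\begin{proposition}
\label{prop:clear}
If $A \re^{-L} \leq \eta^5$, then $\dens \{ t \in \Gamma (A,L) : t \text{ is not $A$-clear} \} \leq 8 \eta$.
\end{proposition}

Call a customer \emph{old} if, for some good time $t$, it arrived by time $t-A$ and was not selected by time $t$. We have no bound on the number of old customers present at a given time, but we can bound the rate at which they are supplied.

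\begin{lemma}
\label{lem:old}
The expected number of old customers who arrive during $[0,T]$ is at most $\re^{-L} T$.
\end{lemma}
\begin{proof}
Add $(x,s,\zeta)$ to $\Pi$, and suppose that it is old, with good time $t \geq s + A$. As it is not selected by time $t$, (I2) shows that in the original system $t$ is good and $x \in U(s,t)$. For each good $t \geq s+A$, the set $U(s,t) \subseteq U(t-A,t)$ has measure at most $\re^{-L}$. For fixed $s$ these sets are nested, so their union also has measure at most $\re^{-L}$. Now apply~\eqref{eq:mecke}.
\end{proof}

Let $W_t$ be the number of old customers selected during $(t,t+2b]$. Let $E_t$ be the event that there are good times $t_1, t_2 \in [t+A, t+b]$ with $t_2 \geq t_1 + 2A$. Write $\Pr_t$ and $\Exp_t$ for probability and expectation given $\cF_t$, defined by integrating out the arrivals after time $t$. Call $t$ \emph{useful} if
\begin{equation}
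\label{eq:useful}
\Pr_t ( E_t ) \geq 1/2, \text{ and } \Exp_t W_t \leq \eta^{-2} A \re^{-L} .
\end{equation}

\begin{lemma}
\label{lem:useful}
We have $\dens \{ t \in \Gamma (A,L) : t \text{ is not useful} \} \leq 8 \eta$.
\end{lemma}
\begin{proof}
Let $G$ be the set of good times $t$ for which $E_t$ fails. Let $I$ be an interval of length $b$, and take $t \in G \cap I$. The good times in $[t+A,t+b]$ lie in an interval of length $2A$, so $| G \cap I \cap [t,\infty) | \leq 3A$. Letting $t$ approach $\inf (G \cap I)$ gives $|G \cap I| \leq 3A$. Thus $\dens (G) \leq 3 \eta$. The event that $t$ is good belongs to $\cF_t$, so
\[ \Pr ( t \text{ is good}, \, \Pr_t (E_t) < 1/2 ) \leq 2 \Pr ( t \in G ) . \]
Hence the good times that violate the first condition in~\eqref{eq:useful} have density at most $6\eta$.

By Lemma~\ref{lem:old}, $\int_0^T \Exp W_t \, \ud t \leq 2b (T+2b) \re^{-L}$. By Markov's inequality, the times that violate the second condition have density at most $2 \eta$.
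\end{proof}

The next lemma is the central estimate. It says that, outside a small set $Z$, the server is regularly brought to a point and then not diverted within distance $r$.

\begin{lemma}
\label{lem:probe}
Condition on $\cF_t$, and suppose that $t$ is useful. Then there is a set $Z \subseteq M$ with $\nu (Z) \leq 24 \eta^{-2} \re^{-L}$ such that, for every $y \in M$,
\[ p_t (y) := \Pr_t \big( y \text{ is inspected during } (t,t+2b] \big) \geq \bigg( \frac{\eta \, \nu ( B(y,r) \setminus Z )}{256 \, V(r)} \bigg)^2 . \]
\end{lemma}
\begin{proof}
Call a customer $(x,s,\zeta)$ a \emph{probe} if $s \in (t,t+b]$, $\zeta \leq 2$, and the following hold for the system from which this customer has been deleted:
\begin{itemize}
\item[(i)] some time in $[t+A,s)$ is good;
\item[(ii)] $x$ is inspected during $[s,t+b]$;
\item[(iii)] no customer arrives in $B(x,r)$ during $(t,t+2b]$.
\end{itemize}

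We first show that probes are plentiful. For the system driven by $\Pi$, let $m(x)$ be the measure of the set of $s \in (t,t+b]$ satisfying (i) and~(ii), and let $F_x$ be the event in~(iii). Applying~\eqref{eq:mecke} to the arrivals after time $t$, we see that under $\Pr_t$ the mean measure of the probes' locations has $\nu$-density
\[ g(x) = \Pr ( \zeta \leq 2 ) \Exp_t [ m(x) \mathbf{1}_{F_x} ] . \]
On $E_t$, if $x \notin U (t_2 - A, t_2)$ then every $s \in (t_1, t_1 + A]$ satisfies (i) and~(ii). So $\nu \{ x : m(x) < A \} \leq \re^{-L}$ on $E_t$, and therefore the set
\[ Z_1 := \{ x : \Pr_t ( E_t , \, m(x) < A ) > 1/8 \} \]
has $\nu (Z_1) \leq 8 \re^{-L}$. The event $F_x$ fails with probability at most $2 b V(r) = 1/8$, and $\Pr ( \zeta \leq 2) \geq 1/2$ because $\mu>1$. Hence, for $x \notin Z_1$,
\[ g(x) \geq \frac{A}{2} \Big( \frac12 - \frac18 - \frac18 \Big) = \frac{A}{8} . \]

Next we follow a probe in the true system. By (ii) and (I2) it is selected by time $t+b$, so it leaves at a time $T_n \leq t + b + D/v + 2 \leq t+2b$. Call the probe \emph{blocked} if $R_n < r$. In that case, by~(iii), the customer selected at time $T_n$ arrived by time $t$. The good time in~(i) precedes the probe's arrival, so it is also good in the true system, and the selected customer is therefore old. Different blocked probes lead to different old customers. Thus there are at most $W_t$ blocked probes.

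Let $g' \leq g$ be the density of the mean measure of the blocked probes' locations, and let $Z_2 := \{ x : g'(x) > A/16 \}$. By~\eqref{eq:useful}, $\nu (Z_2) \leq 16 \eta^{-2} \re^{-L}$. Set $Z := Z_1 \cup Z_2$.

Finally, let $\xi$ be the number of unblocked probes in $B(y,r)$. If $\xi \geq 1$, then $y$ is inspected during $(t,t+2b]$. We have
\[ \Exp_t \xi \geq \frac{A}{16} \nu ( B(y,r) \setminus Z ) = \frac{\eta \, \nu ( B(y,r) \setminus Z )}{256 \, V(r)} . \]
Also, $\xi$ is at most the number of arrivals in $B(y,r)$ during $(t,t+b]$, which is Poisson with mean $1/16$. So $\Exp_t ( \xi^2 ) \leq 1$, and the Cauchy--Schwarz inequality gives $\Pr_t ( \xi \geq 1 ) \geq ( \Exp_t \xi )^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:improve}.]
Suppose that $t$ is useful. The set $Z$ of Lemma~\ref{lem:probe} has $4 \nu (Z) \leq \re^{-(L - 3 \ell)}$, and $L - 3 \ell \geq L/4 \geq 4$. Apply Lemma~\ref{lem:surround} with $L-3\ell$ in place of $L$. We find that
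\[ p_t (y) \geq 2^{-20} \eta^2 \re^{-2dw^2/r^2} \geq \kappa := \eta^3 \re^{-2dw^2/r^2} \]
for all $y$ outside a set of measure at most
\begin{equation}
\label{eq:Y}
\exp \Big\{ - L + 3 \ell - \frac{w \sqrt{L}}{2 \sigma} \Big\} \leq \exp \Big\{ - L' + 3 \ell - \frac{L'-L}{2} \Big\} \leq \frac{1}{2} \re^{-L'} .
\end{equation}

Fix $s \geq 0$ and $u \in [0,2b)$. For $i \geq 0$ let $s_i := s + u + 2bi$ and $\alpha_i := \nu ( U (s,s_i) )$. Let $J_i \in \cF_{s_i}$ be the event that $s_i$ is useful and $\alpha_i > \re^{-L'}$. On $J_i$, by~\eqref{eq:Y}, we have $p_{s_i} \geq \kappa$ on at least half of $U(s,s_i)$. So, on $J_i$,
\[ \Exp_{s_i} [ 1 - \alpha_{i+1}/\alpha_i ] \geq \kappa / 2 . \]
On the other hand, $1 \geq \alpha_0 \geq \alpha_1 \geq \cdots$, and hence
\[ \sum_{i : \alpha_i > \re^{-L'}} ( 1 - \alpha_{i+1}/\alpha_i ) \leq L' + 1 . \]
Indeed, the terms with $\alpha_{i+1} > \re^{-L'}$ are bounded by $\log (\alpha_i/\alpha_{i+1})$, and there is at most one other term. It follows that $\sum_i \Pr (J_i) \leq 2 (L'+1)/\kappa$. Integrating over $u$,
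\[ \Exp \big| \{ t \geq s : t \text{ is useful}, \, \nu ( U(s,t) ) > \re^{-L'} \} \big| \leq \frac{4 b (L'+1)}{\kappa} \leq \eta A' . \]
For $t \in [s,s+A']$ and $s \geq A'$ we have $U(t-A',t) \subseteq U(s,t)$. Taking $s = A', 2A', \ldots$, we see that the useful times outside $\Gamma (A',L')$ have density at most $\eta$. Lemma~\ref{lem:useful} accounts for the remaining $8 \eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clear}.]
Suppose that $t$ is good and useful. The set $Z$ of Lemma~\ref{lem:probe} now has $\nu (Z) \leq 24 \eta^3 / A \leq V(r)/2$. So $p_t (y) \geq (\eta/512)^2 > \eta^3$ for \emph{every} $y \in M$.

If $t$ is not $A$-clear, then some old customer is present and unselected at time $t$, at a location $y$ determined by $\cF_t$. By (I1), $\Exp_t W_t \geq p_t (y) > \eta^3$. But~\eqref{eq:useful} gives $\Exp_t W_t \leq \eta^3$. Hence, for each $t$, almost surely $t$ is $A$-clear if it is good and useful. Lemma~\ref{lem:useful} completes the proof.
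\end{proof}

\section{Iteration over time-scales}
\label{sec:scales}

Here we prove Proposition~\ref{prop:key}. Assume~\eqref{eq:eps}, and put
\[ q := \frac{d \sigma^2}{\eps^2}, \text{ and } J := \Big\lceil \frac{d \sigma}{\eps} \Big\rceil . \]
Since $\sigma \ell \leq \eps \leq 4 \sigma \sqrt{d}$, we have
\begin{equation}
\label{eq:qJ}
q \geq 1/16, \qquad 2 \leq J \leq 2 d \sigma/\eps \leq d, \qquad q \ell \leq J, \qquad d \leq J^2/q \leq 4d .
\end{equation}
For $1 \leq j \leq J$ define
\[ L_j := 8 \ell j \Big( 1 + \frac{j}{q} \Big), \text{ and } w_j := \frac{9 \sigma \sqrt{L_j}}{j} . \]
Then
\begin{equation}
\label{eq:w}
\frac{d w_j^2}{\eps^2} = 648 \, \ell \Big( 1 + \frac{q}{j} \Big) \leq 648 \Big( \ell + \frac{d}{C_0^2 \ell} \Big) ,
\end{equation}
so we may take $C_0$ and $d_0$ large enough that $w_j \leq \eps/8$ for all $j$. In particular, Section~\ref{sec:long} applies with $L = L_1$ and $w = w_1/3$. With the corresponding $H$, set
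\[ A_1 := 2H, \text{ and } A_{j+1} := \eta^{-7} \re^{32 d w_j^2/\eps^2} A_j \text{ for } 1 \leq j < J . \]

\begin{lemma}
\label{lem:iterate}
If $C_0$ and $d_0$ are large enough, then $16 A_J / \eta \leq K$ and
\[ \dens \{ t \in \Gamma (A_1,L_1) : t \text{ is not $A_J$-clear} \} \leq 9 J \eta . \]
\end{lemma}
\begin{proof}
In this proof $C$ and $C_1$ denote absolute constants that do not depend on $C_0$. By~\eqref{eq:qJ}, $L_1 \leq 136 \ell$ and $d w_1/\eps \leq 9 J \sqrt{L_1}$. Lemma~\ref{lem:facts}(a) gives $V ( \eps - w_1/3 ) \geq \re^{-d w_1/\eps} V(\eps)$, so by~\eqref{eq:H},
\[ \log ( A_1 V(\eps) ) \leq \log 8 + \ell + L_1 + d w_1/\eps \leq C \ell J . \]
By~\eqref{eq:w} and~\eqref{eq:qJ},
\[ \log ( A_J / A_1 ) \leq C \ell \sum_{j < J} \Big( 1 + \frac{q}{j} \Big) \leq C \ell ( J + q \ell ) \leq 2 C \ell J . \]
Hence $16 A_J/\eta \leq V(\eps)^{-1} \exp \{ C_1 d \sigma \ell/\eps \}$. Take $C_0 \geq 2 C_1$. Then $16 A_J/\eta \leq K$. Moreover, by~\eqref{eq:eps} and Lemma~\ref{lem:facts}(a),
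\begin{equation}
\label{eq:AJ}
\frac{16 A_J}{\eta} \leq \frac{2^d}{V(\eps)} \leq \frac{1}{V(\eps/4)} \leq \Big( \frac{4D}{\eps} \Big)^d \leq \re^{d \ell} .
\end{equation}

Let $r_j$ be the radius given by~\eqref{eq:r} with $A = A_j$. By~\eqref{eq:AJ}, $r_j \geq \eps/4 \geq 2 w_j$. Also, for $j<J$,
\[ 8 \ell \leq L_{j+1} - L_j \leq 3 L_j / j, \text{ and } L_{j+1} \leq L_J \leq 40 d \ell \leq 1/\eta . \]
So Proposition~\ref{prop:improve} applies with $w = w_j$, and shows that
\[ \dens ( \Gamma (A_j,L_j) \setminus \Gamma (A_{j+1},L_{j+1}) ) \leq 9 \eta, \text{ for } 1 \leq j < J . \]
Finally, $L_J \geq 8 d \ell$, so~\eqref{eq:AJ} gives $A_J \re^{-L_J} \leq \eta^5$, and Proposition~\ref{prop:clear} applies to $(A_J,L_J)$. Adding these $J$ bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}.]
We write `clear' for $A_J$-clear, and use the notation of Section~\ref{sec:long}. Call $k \geq 1$ \emph{exceptional} if at least one of the following occurs:
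\begin{itemize}
\item[(1)] statement (a) or (b) of Proposition~\ref{prop:first} fails;
\item[(2)] $I_{k+1} \subseteq \Gamma (A_1,L_1)$, but $I_{k+1}$ contains no clear time;
\item[(3)] $I_{k+1}$ contains a clear time, but $[kH - A_J, kH)$ does not;
\item[(4)] more than $K-1$ customers arrive during $[kH - 2A_J, (k+1)H)$.
\end{itemize}

Suppose that $k$ is not exceptional. We claim that fewer than $2 \eta H$ members of $\cC_k$ leave more than $K$ customers behind. Fewer than $\eta H$ members leave after $I_k$, so we may assume that at least $\eta H$ leave during $I_k$. As (1), (2) and~(3) do not occur, there is then a clear time $t \in [kH-A_J,kH)$. With at most one exception, every customer present after time $t$ arrived after time $t-A_J$. As (4) does not occur, there are at most $K$ customers present throughout $I_k$. This proves the claim.

Next we bound
\[ p := \limsup_{m \to \infty} \frac{1}{m} \sum_{k=1}^m \Pr ( k \text{ is exceptional} ) . \]
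Case (1) contributes at most $\eta$, by Proposition~\ref{prop:first}. Case (2) contributes at most $9J\eta$, by Lemma~\ref{lem:iterate}. If $k$ and $k' \geq k+2$ both satisfy~(3), then $(k'-k) H > A_J$. So case~(3) contributes at most $2H/A_J \leq \eta$. Case~(4) contributes at most $3A_J/(K-1) \leq \eta$, by Markov's inequality. Thus $p \leq (9J+3) \eta \leq 12 d^{-3}$.

The size of $\cC_k$ is at most the number of arrivals during $I_k$, whose second moment is at most $2H^2$. Using the Cauchy--Schwarz inequality for the exceptional $k$, we obtain
\[ \rate ( R_n > \eps, \, N_n > K ) \leq 2 \eta + \sqrt{2p} \leq 2 d^{-4} + 5 d^{-3/2} \leq 1/d . \qedhere \]
\end{proof}

\section{Proofs of theorems}
\label{sec:proofs}

Let $\cG_n$ be generated by the arrival times and locations up to time $T_n$, together with the server's actions up to and including the selection at time $T_n$. Given $\cG_n$, the service times of the customers present are i.i.d.\ with their original law, and the later arrivals form an independent Poisson process. This holds for any selection rule.

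\begin{lemma}
\label{lem:criterion}
Suppose that $\eps, \delta, K \in [0,\infty)$ satisfy $\rate ( R_n > \eps, \, N_n > K ) \leq \delta$ and $a > \eps + D \delta$. Then the greedy server is stable.
\end{lemma}
\begin{proof}
We first show that $\rate ( N_n \leq K ) > 0$. Suppose not, and consider how the server spends the interval $[0,T]$. The expected time spent serving is at most $T/\mu$. Idle periods have mean $1$, and all but the first follow a departure with $N_n = 0$, so the expected idle time is $o(T)$. Every journey but the first follows a departure, and the expected number of departures is at most $T$. So the expected distance travelled is at most $(\eps + D \delta) T + o(T)$. Hence $1 \leq 1/\mu + (\eps + D\delta)/v$, which contradicts $a > \eps + D \delta$.

Given $\cG_n$, on $\{ N_n \leq K \}$ the system empties before the next arrival with probability at least $c := \exp \{ - K ( D/v + 1/\mu ) \}$, by Jensen's inequality. Each emptying is reached in this way from at most $K+1$ values of $n$. Therefore
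\[ c \Exp \# \{ n : T_n \leq T, \, N_n \leq K \} \leq (K+1) \big( 1 + \Exp \# \{ n : T_n \leq T, \, N_n = 0 \} \big) , \]
and so $\rate ( N_n = 0 ) > 0$. Since the isometries of $M$ act transitively, the times at which the system empties form a renewal process. By the elementary renewal theorem, its increments have finite mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}.]
Let $\eps := C_0 \sigma \ell$. By Lemma~\ref{lem:volume}, there is an absolute constant $d_1 \geq d_0$ such that~\eqref{eq:eps} holds for all $d \geq d_1$. Take $C \geq 8 C_0$. Then $v > a \geq 2 \eps \geq \sigma$. For $d \geq d_1$ we also have $D/d < \eps$, so stability follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:criterion} with $\delta = 1/d$.

Now increase $C$ so that $C \log 2 > 4 \sqrt{d_1}$. For $2 \leq d < d_1$ we then have $a > D$, and Lemma~\ref{lem:criterion} applies with $\eps = D$ and $\delta = K = 0$. The last statement of the theorem holds because $\sigma \log d \to 0$ for the sphere.
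\end{proof}

For Theorem~\ref{thm:length} we need two balance relations, both valid under any selection rule. First, for $k \geq 0$, the number of departures by time $T$ that leave at most $k$ customers differs by at most $k+1$ from the number of arrivals by time $T$ that find at most $k$ customers. The latter has mean $\int_0^T \Pr ( N(t) \leq k ) \ud t$, by~\eqref{eq:mecke}. Thus
\begin{equation}
\label{eq:crossing}
\bigg| \Exp \# \{ n : T_n \leq T, \, N_n \leq k \} - \int_0^T \Pr ( N(t) \leq k ) \, \ud t \bigg| \leq k+1 .
\end{equation}
The second relation concerns the drift $\beta_n := \Exp ( N_{n+1} - N_n \mid \cG_n )$. Counting the arrivals during one journey and one service, we have
\begin{equation}
\label{eq:drift}
\beta_n = \frac{R_n - a}{v} \geq -1 \text{ if } N_n \geq 1, \text{ and } \beta_n \geq \frac{1}{\mu} \text{ if } N_n = 0 .
\end{equation}

\begin{lemma}
\label{lem:balance}
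In the setting of Theorem~\ref{thm:length}, let $K \geq 1$ and $\psi (k) := \min \{ 1, (k/K - 1)^+ \}$. There is a function $\omega$, not depending on $d$ or the selection rule, such that $\omega (K) \to 0$ as $K \to \infty$ and
\begin{align}
\label{eq:upper}
\liminf_{T \to \infty} \frac{1}{T} \Exp \sum_{n : T_n \leq T} \psi (N_n) \beta_n & \geq - \omega (K) , \\
\label{eq:lower}
\limsup_{T \to \infty} \frac{1}{T} \Exp \sum_{n : T_n \leq T} ( 1 - \psi (N_n) ) \beta_n & \leq \omega (K) .
\end{align}
\end{lemma}
\begin{proof}
Let $\Delta_n := N_{n+1} - N_n$. Given $\cG_n$, the variable $|\Delta_n|$ is stochastically dominated by a variable $\Delta$ distributed as $1$ plus a Poisson variable with random mean $\pi/v + \zeta$, where $\zeta$ is a service time. Put $\omega (K) := \Exp [ \Delta \min \{ 1, \Delta/K \} ]$. This tends to $0$ by dominated convergence.

Let $\chi$ be either $\psi$ or $1-\psi$, and let $\varphi (m) := \sum_{0 \leq k < m} \chi (k)$. Since $\chi$ takes values in $[0,1]$ and is $(1/K)$-Lipschitz,
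\[ | \varphi (N_{n+1}) - \varphi (N_n) - \chi (N_n) \Delta_n | \leq | \Delta_n | \min \{ 1, |\Delta_n|/K \} . \]
Let $n(T)$ be the number of departures by time $T$. Then $\Exp n(T) \leq T$ and $\{ T_n \leq T \} \in \cG_n$, so summing over $n \leq n(T)$ gives
\[ \bigg| \Exp [ \varphi ( N_{n(T)+1} ) - \varphi (N_1) ] - \Exp \sum_{n : T_n \leq T} \chi (N_n) \beta_n \bigg| \leq T \omega (K) . \]
For $\chi = \psi$, use $\varphi \geq 0$ and $\Exp \varphi (N_1) < \infty$ to get~\eqref{eq:upper}. For $\chi = 1 - \psi$, the function $\varphi$ is bounded, which gives~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}.]
On the sphere $V(r)$ is proportional to $\int_0^r \sin^{d-1} u \, \ud u$, so
\begin{equation}
\label{eq:cap}
\lim_{d \to \infty} d^{-1} \log V(r) = \log \sin r, \text{ for } 0 < r \leq \pi/2 .
\end{equation}

We start with part~(b). Here $a < \pi/2$, and we choose $r \in (a,\pi/2)$ with $-\log \sin r > \gamma'$. Let $K := d^{-2}/V(r)$. By~\eqref{eq:cap}, $K \to \infty$, and $K \geq \re^{\gamma' d}$ for large $d$.

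Consider a time interval of length $dK$, and the departures in it with $1 \leq N_n \leq 2K$ and $R_n \leq r$. Each of these gives a pair of customers within distance $r$ of each other: the one who leaves and the one who is selected. Different departures give different pairs, and no customer is in more than two pairs. At most $2K+1$ customers are present just before the first such departure, and every other customer involved arrives during the interval. So the expected number of such departures is at most $2(2K+1) + (dK)^2 V(r)$. For large $d$ it follows that
\[ \rate ( 1 \leq N_n \leq 2K, \, R_n \leq r ) \leq 7/d . \]
At every other departure with $N_n \leq 2K$, \eqref{eq:drift} gives $\beta_n \geq c := \min \{ 1/\mu, (r-a)/v \}$. Since $1-\psi$ equals $1$ on $[0,K]$ and vanishes on $[2K,\infty)$, we get from~\eqref{eq:lower} that
\[ c \rate ( N_n \leq K ) \leq \omega (K) + 7 (1+c)/d . \]
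The right-hand side tends to $0$ as $d \to \infty$, and~\eqref{eq:crossing} yields part~(b).

Part (b) contains the lower bound in part~(a). For the upper bound, fix $\eps$ with $0 < \eps < \min \{ a, \pi/2 \}$. For large $d$ the system is stable, and by Lemma~\ref{lem:volume} the hypotheses of Proposition~\ref{prop:key} hold. Let $K$ now be as in that proposition. Since $\sigma \ell \to 0$, \eqref{eq:cap} shows that $d^{-1} \log K \to - \log \sin \eps$. If $\psi (N_n) > 0$, then $N_n > K$ and $v \beta_n \leq - (a - \eps) + \pi \mathbf{1} \{ R_n > \eps \}$. So~\eqref{eq:upper} and Proposition~\ref{prop:key} give
\[ (a - \eps) \rate ( N_n > 2K ) \leq \pi/d + v \, \omega (K) . \]
By~\eqref{eq:crossing}, $\Pr ( 2K < N^{(d)} \leq k ) \leq \rate ( N_n > 2K )$ for every $k$. Hence $\Pr ( N^{(d)} > 2K ) \to 0$ as $d \to \infty$. Letting $\eps$ increase to $\min \{ a, \pi/2 \}$ completes the proof.
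\end{proof}

\appendix

\section{Auxiliary lemmas}
\label{sec:aux}

\begin{lemma}
\label{lem:facts}
Let $M$ be $\Sp^d$ or $\To^d$, with $d \geq 2$.
\begin{itemize}
\item[(a)] $V$ is continuous and strictly increasing on $[0,D]$, and $V(cr) \geq c^d V(r)$ for $c \in (0,1]$.
\item[(b)] If $\dist (y,y') \leq w$, then $\nu \big( B(y',r) \cap B ( y, \sqrt{r^2+w^2} ) \big) \geq V(r)/2$.
\item[(c)] For any Borel set $E$ and any $w > 0$, $\nu (E^w) \geq \Phi ( \Phi^{-1} ( \nu (E) ) + w/\sigma )$.
\end{itemize}
\end{lemma}
\begin{proof}
The exponential map $\exp_x : \R^d \to M$ is $1$-Lipschitz. The measure $\nu$ is the image under $\exp_x$ of a probability density $f$ on $\R^d$. For the sphere, $f(z)$ is proportional to $( \sin |z| / |z| )^{d-1} \mathbf{1} \{ |z| < \pi \}$. For the torus, $f$ is the indicator of $(-\frac12,\frac12)^d$. In both cases $f$ is even and non-increasing along rays from the origin, and $\dist ( x, \exp_x z ) = |z|$ whenever $f(z)>0$. Thus $V(r) = \int_{|z| \leq r} f(z) \ud z$, which gives~(a).

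For (b), write $y = \exp_{y'} z_0$ with $|z_0| \leq w$. At least half of the mass of $f$ in $\{ |z| \leq r \}$ lies in the half-space $\{ z \cdot z_0 \geq 0 \}$, and for such $z$ we have $|z - z_0|^2 \leq r^2 + w^2$.

Bakry and Ledoux~\cite{bl} proved the inequality in~(c) for the normalized volume of any compact connected Riemannian manifold with Ricci curvature at least $\sigma^{-2}$. This covers the sphere, whose Ricci curvature is $d-1$. The same inequality, with $\sigma = 1$, holds for the standard Gaussian measure on $\R^d$; this is the Gaussian isoperimetric inequality of Borell~\cite{borell} and of Sudakov and Tsirelson. It passes to the torus, because $\nu$ is the image of that measure under the $1$-Lipschitz map $(z_i) \mapsto ( \Phi (z_i) \bmod 1 )$.
\end{proof}

The last lemma verifies the volume condition in~\eqref{eq:eps}.

\begin{lemma}
\label{lem:volume}
We have $V(\eps/4) \leq 2^{-d} V(\eps)$ if $M = \Sp^d$ and $\eps \leq \pi/2$, or if $M = \To^d$ and $96 \eps^4 \leq d$.
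\end{lemma}
\begin{proof}
For $0 \leq u \leq \pi/2$ we have $\sin (u/4) \leq \frac12 \sin u$, so
\[ \int_0^{\eps/4} \sin^{d-1} u \, \ud u = \frac14 \int_0^\eps \sin^{d-1} (u/4) \, \ud u \leq 2^{-d} \int_0^\eps \sin^{d-1} u \, \ud u . \]
This deals with the sphere.

For the torus, let $z$ be uniform on the Euclidean ball of radius $\eps$ about the origin, and let $\Omega$ be the volume of that ball. Then $\Exp ( z_i^4 ) \leq 3 \eps^4/d^2$ for each $i$, so $\Pr ( \max_i |z_i| \geq 1/2 ) \leq 48 \eps^4/d \leq 1/2$. Hence $V(\eps) \geq \Omega/2$, while $V(\eps/4) \leq 4^{-d} \Omega$.
\end{proof}

\end{document}
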